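# Exactly stable sums along one orbit of a deterministic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every stable law we construct a chaotic map of the real line such that, for every $n$, the sum of the first $n$ points of one orbit has exactly the law of a sum of $n$ independent stable variables. Neither independent copies nor a limit is needed. For two-sided laws of index $\alpha<1$, chaos is not needed either: the map can be isomorphic to any ergodic system without atoms, for example an irrational rotation. For $\alpha>1$ this universality fails, because exactness forces correlations to decay at a polynomial rate on average.

&nbsp;

Sums of independent variables with power-law tails are attracted to Lévy's stable laws, and it is natural to ask how faithfully a deterministic system can produce these laws. Umeno [1] found explicit chaotic maps, conjugate to $\theta\mapsto p\theta \bmod 1$, whose invariant densities have such tails. A superposition of $N$ independent copies then approaches a prescribed stable law as $N\to\infty$.

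Later work replaced the independent copies by one orbit of an expanding map [2,3]. Following Burton and Denker [4], Kosloff and Volný [5,6] showed that every aperiodic ergodic system has an observable with a stable limit, and even a functional limit when $\alpha<1$ or the law is symmetric. Ergodicity was recently removed from these theorems [7]. All these results are asymptotic.

Exact laws without full independence occur in sub-independent pairs [8], weak Brownian motions [9], $k$-fold independent processes of zero entropy [10], and range-summable arrays built from few-wise independent seeds [11]. These works do not give a recursion $X_{k+1}=F(X_k)$ on the line with exact sums at all times. In such a recursion even neighbouring terms are dependent. Our aim is to construct such recursions for all stable laws and to find how much chaos they require.

We begin with the Cauchy case, which is classical [12,13]. The first map of [1], $F(x)=\frac12(x-1/x)$, sends the upper half-plane into itself and fixes $i$. Hence $S_n(z)=z+F(z)+\dots+F^{n-1}(z)$ also preserves the half-plane, and $S_n(i)=ni$. For a standard Cauchy variable $X_0$, Poisson's formula gives
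$$\mathbb E\,e^{itS_n(X_0)}=e^{itS_n(i)}=e^{-nt},\qquad t>0 .$$
So $S_n(X_0)/n$ is exactly Cauchy. The same argument applies to sums of $-\cot\pi\theta$ along a rotation. It is special to $\alpha=1$.

Now let $\mu$ be any nondegenerate stable law, with index $\alpha$ and skewness $\beta$. Let $T$ be an ergodic measure-preserving map, not necessarily invertible, of $[0,1]$ with Lebesgue measure $m$. Call $f$ *exact* if $S_nf=\sum_{k<n}f\circ T^k$ has law $\mu^{*n}$ for every $n\ge1$.

**Theorem 1.** *For every $\mu$ and every integer $p\ge2$ there is a Borel map $F:\mathbb R\to\mathbb R$ that preserves $\mu$, is isomorphic to $T\theta=p\theta\bmod1$, and has the following property. If $X_0$ has law $\mu$ and $X_{k+1}=F(X_k)$, then*
$$X_0+\dots+X_{n-1}\ \text{ has law }\ \mu^{*n}\quad\text{for every } n\ge1. \tag{1}$$

Thus $F$ is mixing, has entropy $\ln p$, and differs from a map of [1] by a measurable change of coordinate.

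**Theorem 2.** *If $0<\alpha<1$ and $|\beta|<1$, then every ergodic $T$ is isomorphic to a $\mu$-preserving Borel map $F$ of $\mathbb R$ satisfying (1).*

**Theorem 3.** *Let $1<\alpha\le2$, let $\mu$ be centred, and let $f$ be exact. For every $\gamma<(2-2/\alpha)^2$ there is $C$ such that, for all bounded $h$ and all $n$,*
$$\frac1n\sum_{k<n}\Big|\int (f\circ T^k)\,h\,dm\Big|^2\le Cn^{-\gamma}\|h\|_\infty^2. \tag{2}$$
*Systems with discrete spectrum, and generic invertible systems, have no exact observable for any $\alpha>1$.*

We prove Theorems 1 and 2 together and call their settings Case 1 and Case 2. It suffices to find an exact $f$ that is injective on a set of full measure, and to put $F=f\circ T\circ f^{-1}$. We start from independent noise and transfer it gradually into the dynamics. Copying auxiliary randomness into a system is a standard device [4–6], and [11] uses limited independence to preserve interval sums. The additional work here is to cancel the errors at all times and to make $f$ injective.

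Let $(\omega_k)_{k\in\mathbb Z}$ be i.i.d. *noise*, with a coordinate $Z_k$ of law $\mu$. We enlarge the noise freely. It can always be written as $\omega_k=(Z_k,V_k)$, with $V_k$ uniform and independent of $Z_k$. A *model* is a process
$$X_k=Z_k+G_{k+1}-G_k,\qquad G_k=\varphi(y_k,\omega_{k-r},\dots,\omega_{k+r}), \tag{3}$$
with $\varphi$ bounded and Borel. The *environment* $y_k$ takes finitely many values, $(T^k\theta,y_k)$ is stationary, and $(\theta,y)$ is independent of the noise. The model is *internal* if $y_k=g(T^k\theta)$ for some $g$. In Case 1 we require more precisely that $y_k=(b_k,\dots,b_{k+s})$, where $b_k$ are the base-$p$ digits of $\theta$. Write
$$W_n=X_0+\dots+X_{n-1},\qquad \|\xi\|_0=\mathbb E\min(1,|\xi|).$$

We attach an error $\Delta(X)$ to each model. In Case 1 it is $0$ if every $W_n$ has law $\mu^{*n}$, and $\infty$ otherwise.

In Case 2, subtract a constant to make $\mu$ strictly stable. Let $\rho_t$ be the density of $\mu^{*t}$ and put $w(x)=(1+|x|)^{-1-\alpha}$. The standard expansions [14] give $\rho_1\asymp w$ and $|\rho_1'|,|\rho_1''|\le Cw$. In particular $\rho_t(a)\le Ct|a|^{-1-\alpha}$. If $A$ has density $\rho_t$ with $t\le1$, and $|q|,|q'|\le w$, it follows that
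$$\mathbb E|q(x-A)-q(x)|\le Ct\,w(x),\qquad \mathbb E\,w(x-A)\le Cw(x). \tag{4}$$
To see this, split the integral at $|a|=1$ and use $\alpha<1$ and $w*w\le Cw$. Define
$$D_n(x)=\mathbb P(W_n\le n^{1/\alpha}x)-\mu((-\infty,x]),\qquad \|D\|=\operatorname*{ess\,sup}\frac{|D|+|D'|}{w},$$
$$\Delta(X)=\sum_{j\ge0}4^j\max_{2^j\le n<2^{j+1}}\|D_n\|.$$
The norm is infinite unless $D$ is absolutely continuous. Since $G_n-G_0$ is bounded and centred, $\int D_n=0$.

Fix finitely many continuous *tests* $\Psi:[0,1]\times\mathbb R\to[0,1]$. Two models are *$\varepsilon$-near* if their values of $\mathbb E\Psi(\theta,X_0)$ differ by less than $\varepsilon$ for each test. In the next two statements $X$ is internal, $\Delta(X)<\infty$, the tests and $\varepsilon>0$ are arbitrary, and $C$ depends only on $\mu$.

**Proposition A.** *There are an internal model $X'$, $(C\Delta(X)+\varepsilon)$-near $X$, and a continuous $f$ such that $\Delta(X')<\varepsilon$ and $\|X_0'-f(\theta)\|_0<\varepsilon$.*

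**Proposition B.** *There are an internal model $X'$, $\varepsilon$-near $X$, and a continuous $\chi$ such that $\Delta(X')\le C\Delta(X)+\varepsilon$ and $\|\chi(X_0')-\theta\|_0<\varepsilon$.*

*Proof of Theorems 1 and 2.* Start from $X=Z$. At stage $j$ apply B and then A, with $\varepsilon=2^{-j}$. Add $\min(1,|\chi_j(x)-\theta|)$ and $\min(1,|x-f_j(\theta)|)$ to the tests as soon as they are defined. The resulting models satisfy $\Delta(X^k)\le2^{-k}$ and
$$\|X^k_0-f_j(\theta)\|_0\le C2^{-j},\qquad \|\chi_j(X_0^k)-\theta\|_0\le C2^{-j}\qquad(k\ge j).$$
Hence $f_j$ converges in measure to some $f$, and $\|X_0^k-f(\theta)\|_0\to0$. By stationarity $\|W^k_n-S_nf\|_0\to0$ for each $n$, so $f$ is exact. By continuity $\|\chi_j(f)-\theta\|_0\le C2^{-j}$. Thus $\chi_j(f(\theta))\to\theta$ almost everywhere, and $f$ is injective off a null set. ∎

The proofs of A and B use two simple operations.

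The first is to lay disjoint *blocks* of a given length $K$, using fresh noise and a rule of finite range. Mark sites independently with a small probability. After each mark lay consecutive blocks, up to a large fixed number, stopping before the next mark. The probability that a site is covered can be made arbitrarily close to $1$. By stationarity its position in its block is uniform.

The second is *smoothing*. For small $\sigma>0$ replace $X_k$ by $(1-\sigma)^{1/\alpha}X_k+N_k$, where the $N_k$ are fresh i.i.d. stable variables such that $(1-\sigma)^{1/\alpha}Z_k+N_k$ has law $\mu$. The result is a model, and it tends to $X$ in probability as $\sigma\to0$. In Case 1 smoothing preserves exactness. In Case 2 it dilates $D_n$ and convolves it with $\rho_\sigma$, so by (4) it multiplies $\Delta$ by at most a constant.

The first lemma moves most of the randomness into the environment. In Case 2 take $p=2$.

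**Lemma 1.** *Let $X$ be a model and $\varepsilon>0$. There is a model $\tilde X$, having the same joint law with $\theta$, whose environment is $\tilde y_k=(y_k,a_{k-r},\dots,a_{k+r})$ for some $r$. The $a_k$ are i.i.d. uniform on some $(\mathbb Z/p)^\ell$ and independent of $(\theta,y)$. Moreover $\|\tilde X_0-u(\tilde y_0,\tilde y_1)\|_0<\varepsilon$ for some function $u$.*

*Proof.* Take new noise $(Z'_k,V'_k)$. Split $V'_k$ into independent uniform variables $U_k$, $V_k$ and the noise for laying blocks. In each block leave the values with $|Z'_k|>L$ in place. Rearrange the others so that they are in the same order as the $U_k$ at their sites.

The resulting sequence $Z$ is i.i.d. with law $\mu$ and is independent of $V$. Block sums are unchanged, so $Z_k-Z'_k=G'_{k+1}-G'_k$, where $G'$ has finite range and $|G'|\le2LK$. Feeding $(Z,V)$ into (3) therefore gives a model over the new noise.

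Let $Q$ be the quantile function of $\mu$. By the Glivenko–Cantelli theorem, $Z_k-Q(U_k)$ is small in probability when $L$, then $K$ and the coverage, are large. The arrays $(y,Z,V)$ and $(y,Q(U),V)$ have the same law. By Lusin's theorem, $X_0$ is therefore close in probability to a function of $y_0,y_1$ and finitely many $V'_i$. It is then close to a function of $y_0,y_1$ and the first $\ell$ base-$p$ digits $a_i$ of these $V'_i$. Move those digits into the environment, and keep the remaining digits as noise. ∎

The next two lemmas concern Case 2. They show that a model has errors $O(n^{-1-1/\alpha})$, whereas errors of order $n^{-2}$ can be produced at will. The comparison is favourable because $\alpha<1$.

**Lemma 2.** *Every model satisfies $\|D_n\|\le Cn^{-1-1/\alpha}$ for $n\ge n_0$, where $C$ and $n_0$ depend only on $\mu$, $r$ and $\sup|\varphi|$. Hence the tail of the series defining $\Delta$ is uniformly small over models with these parameters bounded.*

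*Proof.* Write $n^{-1/\alpha}W_n=M+A+B$. Here $B=n^{-1/\alpha}(G_n-G_0)$, the term $A$ collects the $2r+1$ summands $Z_k$ within distance $r$ of $0$ or $n$, and $M$ collects the rest. With $t=(2r+1)/n\le\frac12$, the variable $A$ has density $\rho_t$. The variable $M$ has density $q=\rho_{1-t}$ and is independent of $(A,B)$. Taylor's formula and (4) give
$$D_n(x)=-\mathbb E[B\,q(x-A)]+O(n^{-2/\alpha}w(x)).$$
Since $\mathbb EB=0$, we may replace $q(x-A)$ by $q(x-A)-q(x)$. By (4), the first term is then $O(n^{-1-1/\alpha}w(x))$. The same argument with $q'$ in place of $q$ bounds $D_n'$. Finally, $2/\alpha>1+1/\alpha$ and $\sum_j2^{j(1-1/\alpha)}<\infty$. ∎

**Lemma 3.** *There is $c>0$ with the following property. Let $N\ge1$, and for $N\le n<2N$ prescribe functions $D_n$ with $\int D_n=0$ and $\|D_n\|\le cN^{-2}$. Then some model with trivial environment has these errors for these $n$, and zero error for all other $n$.*

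*Proof.* Measure all values in units of $N^{1/\alpha}$. This changes the norms by bounded factors. Then $Z_k$ is the sum of the points of a Poisson process with intensity $\nu(u)\,du/N$, where $\nu(u)=c_\pm|u|^{-1-\alpha}$ and $c_\pm>0$. Choose $\kappa>0$ with $\nu\ge2\kappa(w+1_{[0,1]})$. Split off independent *long* jumps of intensity $\kappa w/N$ and *short* jumps of intensity $\kappa1_{[0,1]}/N$. Call the remainder $Z^0_k$.

For $N\le n<2N$, a sum of $n$ remainders is a variable of density $\rho_{n/2N}$ plus an independent sum of jumps of intensity at most $\nu$. The latter sums form a tight family. So the density $q_n$ of the whole sum is bounded below on $[0,1]$, uniformly in $N$ and $n$.

Lay blocks of length $K=4N$ with coverage at least $\frac12$, and number the sites of a block $1,\dots,K$. With a probability independent of $N$, the block has exactly one long jump $u$ and one short jump $v$. Their positions $(i,i')$ are uniform and independent of $(Z^0,u,v)$. On this event, change the conditional law of the positions to
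$$K^{-2}+\sum_{\substack{1\le a<b<K\\ N\le b-a<2N}}\lambda_{b-a}(z_{ab},u,v)\,(\delta_{a+1}-\delta_a)\otimes(\delta_b-\delta_{b+1}), \tag{5}$$
where $z_{ab}=Z^0_{a+1}+\dots+Z^0_b$. Each pair of positions occurs in at most four terms. So if $|\lambda_n|\le1/(4K^2)$, then (5) is a probability law with uniform marginals. We realize it by keeping $i$ and redrawing $i'$. Only a short jump moves, and it stays in its block, so we obtain a model.

The sum over an interval $I$ of the block depends on the positions only through $1_I(i)$ and $1_I(i')$. The $(a,b)$ term therefore affects its law only when $I=\{a+1,\dots,b\}$. In particular, all initial and final segments keep their laws. Given the layout, the blocks are independent. Thus only $N\le n<2N$ is affected, and the law of $W_n$ changes by
$$k_n\int \lambda_n(z,u,v)\,(\delta_v-\delta_0)*(\delta_{z+u}-\delta_z)\,q_n(z)\,w(u)\,1_{[0,1]}(v)\,dz\,du\,dv. \tag{6}$$
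The constant $k_n$ is bounded below uniformly, because there are at least $2N$ choices of $a$ and each has probability at least $1/(2K)$.

Put $D=D_n$ and choose
$$h(x,v)=-2(1-v)D'(x)-2D(x),\qquad \lambda_n(z,u,v)=\frac{1_{[0,1]}(z)\,h(z+u,v)}{k_n\,q_n(z)\,w(u)} .$$
Then $|\lambda_n|\le C\|D\|$, which is admissible for small $c$. Since $\int h(x,v)\,dx=0$, the measure (6) has density
$$\int_0^1[h(x-v,v)-h(x,v)]\,dv=D'(x).$$
The last equality follows from the integration by parts $\int_0^1(1-v)D'(x-v)\,dv=\int_0^1[D(x)-D(x-v)]\,dv$. ∎

*Proof of Proposition A, Case 1.* Take $s$ large and apply Lemma 1. The law of $W_n$ depends only on the law of $(\tilde y_0,\tilde y_n)$, which involves at most $4r+2$ of the $a_i$.

Choose disjoint sets $B_1,\dots,B_\ell$ of powers of $2$, each with more than $4r+2s+3$ elements. Put $h(\theta)=(\sum_{i\in B_j}b_i \bmod p)_{j\le\ell}$, and replace $a_i$ by $h(T^{i+r}\theta)$. Distinct translates of the set of powers of $2$ share at most one point. Hence each digit sum involved in $(\tilde y_0,\tilde y_n)$ contains a digit that occurs in no other such sum, and in neither $y_0$ nor $y_n$. These sums are therefore i.i.d. uniform and independent of $(y_0,y_n)$.

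So the law of $(\tilde y_0,\tilde y_n)$ is unchanged for every $n$. The new model is internal and exact. It is near $X$ because $y_0$ determines $\theta$ up to $p^{-s}$. Take for $f$ a continuous approximation in measure to $u(\tilde y_0,\tilde y_1)$, which is now a function of $\theta$.

*Case 2.* Let $\eta_j$ be the $j$th term of $\Delta(X)$. For $j<J$ with $\eta_j>0$, Lemma 3 gives a model $R_j$ with errors $-cD_n/\eta_j$ for $2^j\le n<2^{j+1}$ and no other errors. Make one independent choice, valid at all times, among $X$ and the $R_j$, with probabilities proportional to $1$ and $\eta_j/c$. Record the choice in the environment. This cancels the errors for all $n<2^J$ and does not increase the others. The mixture has arbitrarily small error for large $J$, and it equals $X$ with probability at least $1-\Delta(X)/c$.

Apply Lemma 1 and then smooth slightly. The error is still arbitrarily small, and $X_0$ is close to $u(\tilde y_0,\tilde y_1)$. The environment has the form $\tilde y_k=(g(T^k\theta),c_k)$, with $c$ stationary and independent of $\theta$.

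Given any value of $(\tilde y_0,\tilde y_n)$, the sum $W_n$ consists of two independent terms. One has density $\rho_{n\sigma}$, and the other lies within a bounded distance of a variable of density $\rho_{n(1-\sigma)}$. The conditional version of $D_n$ thus has finite norm. Hence $D_n$ depends continuously, in norm, on the law of $(\tilde y_0,\tilde y_n)$. By Lemma 2, $\Delta$ is continuous under convergence of the finite-dimensional laws of the environment.

It remains to imitate $c$ by a function of $\theta$. Let $\tau$ be the first entrance time into a set $B$ of small positive measure. Let $\zeta_j(\theta)$ be a two-sided sample path of $c$, generated from the uniform variable $2^j\theta\bmod1$. Define $h(\theta)$ as the coordinate of index $-\tau(\theta)$ of $\zeta_j(T^{\tau(\theta)}\theta)$.

On $\{\tau=k\}$ with $k\ge n$, the word $(h,\dots,h\circ T^n)$ is a piece of the single path $\zeta_j(T^k\theta)$. For bounded $\psi$, the functions $\psi(2^j\theta\bmod 1)$ tend weak-$*$ to $\int\psi$, and composition with $T^k$ preserves this convergence. So, as $j\to\infty$, the word becomes independent of any fixed measurable subset of $\{\tau=k\}$ and acquires the law of $(c_0,\dots,c_n)$. Also $m(\tau<n)\le n\,m(B)$.

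Replacing $c_k$ by $h(T^k\theta)$ therefore changes $\Delta$, the tests and $\|X_0-u\|_0$ arbitrarily little. The model is now internal, and we choose $f$ as in Case 1. ∎

We turn to injectivity. The idea is to write the position of $\theta$ into the fine structure of $X_0$, using a code that is almost invisible in sums of two or more terms. In Case 1 the remaining error is removed by the following lemma. For an interval $I\subset\{1,\dots,K\}$ put $\ell_I(x)=\sum_{i\in I}x_i$.

**Lemma 4.** *Let $O$ be an open interval, and fix compact intervals $R_I\subset\ell_I(O^K)$. Suppose that bounded functions $h_I$, supported in $R_I$, satisfy*
$$\int h_I=0,\qquad \int x\,h_I=\sum_{i\in I}\int x\,h_{\{i\}} .$$
*Then there is a function $H$ whose image under $\ell_I$ has density $h_I$ for every $I$. It is linear in $(h_I)$, is supported in a fixed compact subset of $O^K$, and satisfies $\sup|H|\le C\max_I\sup|h_I|$.*

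*Proof.* Let $\phi$ be a smooth probability density with compact support in $O^K$. Subtract the images of $-\sum_i(\int xh_{\{i\}})\,\partial_i\phi$, enlarging the $R_I$ if necessary. We may then assume that all first moments vanish, so that $h_I=u_I''$ with $u_I$ supported in $R_I$.

For $I=\{a+1,\dots,b\}$ put $v=\mathbf e_{a+1}-\mathbf e_a$ and $v'=\mathbf e_b-\mathbf e_{b+1}$, where $\mathbf e_0=\mathbf e_{K+1}=0$. Then $\ell_I(v)=\ell_I(v')=1$, and every other $\ell_{I'}$ vanishes on $v$ or on $v'$. Choose a smooth $k_I$, compactly supported in $O^K$, whose image under $\ell_I$ has density $1$ on $R_I$. The bounded function $\partial_v\partial_{v'}[(u_I\circ\ell_I)k_I]$ has image $h_I$ under $\ell_I$ and image zero under every other $\ell_{I'}$. Sum over $I$. ∎

*Proof of Proposition B.* Smooth $X$ slightly and write the result as $X_k=Y_k+N_k$. The density of $N_k$ is smooth, positive on an unbounded open interval $O$, and zero elsewhere [14]. Let $g_k$ be the label of the interval containing $T^k\theta$ in a fine partition, and include $g_k$ in $y_k$. In Case 1 use the partition by initial digits. It suffices to make $g_0$ recoverable from $X'_0$ with high probability, since Lusin's theorem then supplies $\chi$.

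Lay blocks of large length $K$ with high coverage. Call the sites $r+2\le i\le K-r-2$ of a block *inner*. Let $\mathcal Y$ be generated by the layout, the environment (extended stationarily to negative times), and the noise used before smoothing. A block is *good* if the original $Z_i$ satisfy $|Z_i|\le L$ throughout it. A good block is declared *active* with probability $\prod_i\varkappa(N_i)$, where $0\le\varkappa\le1$ is a smooth cutoff with compact support in $O$. Choose $L$ and $\varkappa$ so that most blocks are active.

Given $\mathcal Y$ and activity, the $X_i$ in a block are independent. Their densities $q_i$ are bounded translates of one compactly supported Lipschitz density. At an inner site of an active block, the law of $(X_i,g_i)$, averaged over $\mathcal Y$, does not depend on $i$. It is given by compactly supported Lipschitz functions $\varpi_a(x)$, one for each label $a$.

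Fix a small $\gamma>0$ and cut $\mathbb R$ into cells $J$ of length $\delta$. Call $a$ *admissible* for $J$ if $\varpi_a\ge\gamma$ on $J$. Condition the averaged law on $X_i\in J$ and on $g_i$ being admissible. Let $P_J$ be the resulting law of $X_i$, and let $\pi_{J,a}$ be the resulting probability of the label $a$. Then $P_J$ has density $(1+O(\delta))/\delta$, and the $\pi_{J,a}$ are bounded below.

Parametrize $J$ affinely by $t\in[0,1)$. For large $\Lambda$ put
$$C_{J,a}=\{x\in J:\ \Lambda t^2\bmod1\in I_{J,a}\},$$
where the intervals $I_{J,a}$ partition $[0,1)$ and are chosen so that $P_J(C_{J,a})=\pi_{J,a}$.

Now *recode* each active block. At every inner site with $X_i\in J$ and $g_i=a$ admissible, redraw $X_i$ from $P_J(\cdot\mid C_{J,a})$. Subtract the total displacement from $X_1$. For $2\le k\le K$, this adds to $G_k$ minus the total displacement at the sites $i\ge k$ of the block. That quantity is at most $K\delta$ in size and involves no past environment. So the result $X'$ is an internal model near $X$. The set $C_{J,a}$ containing $X_0'$ reveals $g_0$ with high probability when $\gamma$ and $\delta$ are small.

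For an interval $I$ in a block, let $e_I$ be the change in the conditional density of $\sum_{i\in I}X_i$ given $\mathcal Y$. These functions are supported in a fixed compact set, and they vanish on blocks that are not good. We claim:

(i) If $i$ is inner, the average of $e_{\{i\}}$ over $\mathcal Y$ is zero.

(ii) For every other $I$, $\sup|e_I|\to0$ uniformly in $\mathcal Y$, as $\Lambda\to\infty$ and then $\delta\to0$.

Claim (i) is the identity $\sum_a\pi_{J,a}P_J(\cdot\mid C_{J,a})=P_J$.

For (ii), suppose first that $I$ contains a site $k$ that is not inner. The sum is then the original $X_k$ plus an independent variable, which recoding moves by at most $K\delta$. Since $q_k$ is Lipschitz, $e_I=O(\delta)$.

Otherwise $I$ contains two inner sites $k$ and $k+1$. For integers $(j,j')\ne(0,0)$,
$$\int_{[0,1]\cap[x-1,x]}e^{2\pi i\Lambda(jt^2+j'(x-t)^2)}\,dt=O(\Lambda^{-1/2})$$
uniformly in $x\in[0,2]$. If $j+j'\neq0$, this is van der Corput's estimate. If $j+j'=0$, the integral is $O(\min(x,1/(\Lambda x)))$. Hence $(\Lambda t^2,\Lambda(x-t)^2)$ equidistributes modulo $1$, uniformly in $x$. It follows that $|I_{J,a}|=\pi_{J,a}+o(1)$. It also follows that the bounded functions $\xi_{J,a}=1_{C_{J,a}}/|I_{J,a}|-1_J$ satisfy
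$$\int\xi_{J,a}=o(\delta),\qquad \sup|\xi_{J,a}*\xi_{J',a'}|=o(\delta). \tag{7}$$

The new density of $X_k$ is $q_k+\sum_J\bar q_{k,J}\,\xi_{J,g_k}+o(1)$. Here $\bar q_{k,J}$ is the mean of $q_k$ on $J$, and the sum runs over the cells for which $g_k$ is admissible. The same holds for $X_{k+1}$. In the convolution, only $O(1/\delta)$ pairs of cells contribute at any point. So (7) and the Lipschitz property show that the new density of $X_k+X_{k+1}$ is $q_k*q_{k+1}+o(1)$, uniformly. The other sites of $I$ are independent of these two and move by at most $K\delta$ in total. This proves (ii).

*Case 2.* Fix $n$. The interval defining $W_n$ meets at most two blocks partially, and the sums over whole blocks are unchanged. Apart from a single inner site, which (i) covers, recoding one partial block changes the conditional density of $W_n$ by $e_I$ convolved with the law of the remaining sum. That sum is within a bounded distance of a sum of at most $n$ independent variables of law $\mu$. By (ii), the averaged density changes by $o(1)\,w$. The distribution function changes by $O(\delta)\,w$, since $W_n$ moves by at most $2K\delta$. Thus $\|D'_n-D_n\|\to0$ for each $n$, where $D_n'$ here denotes the error of $X'$. Lemma 2 controls large $n$ uniformly in $\delta$ and $\Lambda$. Together with the bound for smoothing, this completes Case 2.

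*Case 1.* Before choosing $\delta$ and $\Lambda$, declare each block *spare* independently with a small probability $\eta$. Replace the digits $b_k$ at the sites of spare blocks by fresh digits, and run the whole construction on the new digits. They are again i.i.d. and are independent of which blocks are spare. Hence the smoothed model is still exact, and $\mathcal Y$ is independent of the choice of spare blocks. Recode only the blocks that are not spare.

In a good spare block we cancel the error. Put $m_i=\int x\,e_{\{i\}}$, so that $|m_i|\le K\delta$ and $\int x\,e_I=\sum_{i\in I}m_i$. Fix a smooth compactly supported probability density $\psi$ such that $\operatorname{supp}\psi-Y_i$ stays in a compact subset of $O$ on good blocks. This is possible because $O$ is unbounded. Set
$$h_{\{i\}}=\frac{1-\eta}{\eta}\,m_i\psi'\quad(i\text{ inner}),\qquad h_I=-\frac{1-\eta}{\eta}\,e_I\quad(\text{all other }I).$$
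In the coordinates $x_i-Y_i$, these functions satisfy the hypotheses of Lemma 4 for small $\delta$, with intervals $R_I$ independent of $\mathcal Y$. They are uniformly small by (ii). The conditional density $q$ of the block is bounded below on compact subsets of $O^K$, so $q+H\ge0$.

We give the spare block the density $q+H$. The law of its total is unchanged, because $e_I=0$ for the whole block. We can therefore realize the change by redrawing the block, conditionally on its total, only when it lies in a fixed compact set containing $\operatorname{supp}H$. This changes $G$ by a bounded function of finite range. That function uses only noise, fresh digits, and digits to the right of the block. So we again have an internal model. For small $\eta$ it is near $X$, and $g_0$ is still recoverable with high probability.

Finally, condition on $\mathcal Y$ and average over the choice of spare blocks. The blocks are independent. In each of them, every interval sum other than a single inner term has regained its original law. The same therefore holds for intervals that meet several blocks. A single inner term has its density changed by $(1-\eta)(e_{\{i\}}+m_i\psi')$, which averages to zero over $\mathcal Y$ by (i). The model is exact. ∎

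It remains to show that the universality in Theorem 2 cannot extend beyond $\alpha=1$.

*Proof of Theorem 3.* Let $0<t\le1$ and $z=\hat\mu(t)$, so that $|1-z|\le Ct^\alpha$. Exactness gives $\int e^{it(S_kf-S_jf)}dm=z^{k-j}$ for $k\ge j$. Consequently the functions
$$\xi_k=e^{itS_kf}\,(e^{itf\circ T^k}-z)$$
are orthogonal, with $\|\xi_k\|_2^2=1-|z|^2\le Ct^\alpha$.

Fix $1<q<\alpha$, with conjugate exponent $q'>2$, and suppose $\eta=nt^\alpha\le1$. For $k<n$ we have
$$\|e^{itS_kf}-1\|_{q'}\le C\eta^{1/q'},\qquad \|e^{itf}-z\|_q\le Ct,\qquad \|e^{itf}-z-itf\|_1\le Ct^\alpha .$$
The first bound uses $\|e^{itS_kf}-1\|_2^2=2(1-\operatorname{Re}z^k)$. The other two follow from the tail of $\mu$. Since $t^\alpha\le t\eta^{1/q'}$, Hölder's inequality gives $\|\xi_k-itf\circ T^k\|_1\le Ct\eta^{1/q'}$.

By Bessel's inequality, the left side of (2) is at most
$$C\|h\|_\infty^2\big(t^{\alpha-2}/n+\eta^{2/q'}\big).$$
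Put $\kappa=2-2/\alpha$ and choose $\eta=n^{-\kappa}$. The two terms become $n^{-\kappa^2}$ and $n^{-2\kappa/q'}$, and $2/q'\to\kappa$ as $q\to\alpha$. This proves (2).

If $h$ is an eigenfunction, every term in (2) equals $|\int fh|^2$, so $\int fh=0$. For discrete spectrum this forces $f=0$, which is impossible.

For a dyadic interval $A$ and an integer $d$, consider the invertible $T$ satisfying $m(T^lA\triangle A)<l^{-2d}$ for some $l\ge2$. This set is open in the weak topology. It is dense because it contains the periodic transformations [15]. Let $T$ lie in all these countably many sets.

For $j<l^d$ we then have $m(T^{jl}A\triangle A)\le2^{-d}$. Hence $\int(f\circ T^{jl})1_A=\int_Af+o(1)$ as $d\to\infty$, uniformly in $j$. Taking $n=l^{d+1}$ in (2) gives
$$\Big(\Big|\int_Af\Big|-o(1)\Big)_+^2\le C\,l^{1-\gamma(d+1)}\longrightarrow0 .$$
So $\int_Af=0$ for every dyadic $A$, and again $f=0$. ∎

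To conclude, one orbit of a one-dimensional map of entropy $\ln2$ can reproduce any stable law exactly at every time. For two-sided laws with $\alpha<1$ any ergodic dynamics will do, whereas for $\alpha>1$ a generic dynamics will not. The price of exactness is that our maps are only measurable and, unlike those of [1], have no closed form. The results concern the law of each sum, not the joint law of several sums. Whether every ergodic system will do at $\alpha=1$, or for one-sided laws with $\alpha<1$, is left open.

&nbsp;

[1] K. Umeno, Phys. Rev. E **58**, 2644 (1998); arXiv:chao-dyn/9711023.

[2] J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001).

[3] M. Tyran-Kamińska, Stoch. Dyn. **10**, 263 (2010).

[4] R. Burton and M. Denker, Trans. Amer. Math. Soc. **302**, 715 (1987).

[5] Z. Kosloff and D. Volný, *Stable CLT for deterministic systems*, arXiv:2211.03448.

[6] Z. Kosloff and D. Volný, Ergodic Theory Dynam. Systems **45**, 3192 (2025).

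[7] N. Chandgotia, Z. Kosloff and S. Sanadhya, *Alpern lemma independent of a partition for aperiodic systems*, arXiv:2610.17516.

[8] S. M. Schennach, J. Econometrics **211**, 308 (2019).

[9] H. Föllmer, C.-T. Wu and M. Yor, Ann. Inst. H. Poincaré Probab. Statist. **36**, 447 (2000).

[10] L. Flaminio, Proc. Amer. Math. Soc. **118**, 1263 (1993).

[11] J. Meng, H. Wang, J. Xu and M. Ogihara, *A dyadic simulation approach to efficient range-summability*, arXiv:2109.06366.

[12] E. J. G. Pitman and E. J. Williams, Ann. Math. Statist. **38**, 916 (1967).

[13] G. Letac, Proc. Amer. Math. Soc. **67**, 277 (1977).

[14] V. M. Zolotarev, *One-Dimensional Stable Distributions* (Amer. Math. Soc., Providence, 1986), Chap. 2.

[15] P. R. Halmos, *Lectures on Ergodic Theory* (Math. Soc. Japan, Tokyo, 1956).
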